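\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ain}{\mathcal{A}_{\infty}}
\newcommand{\Coin}{C_0^{\infty}}
\newcommand{\Tmn}{T_{\mu\nu}}
\newcommand{\Kmn}{K_{\mu\nu}}
\newcommand{\tmn}{\tau_{\mu\nu}}

\begin{document}
\begin{center}
{\Large\bf An Elementary Proof of the\\[6pt]
Averaged Null Energy Condition\\[10pt] in Two Dimensions}\\[16pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
{\small {\bf Abstract.} Verch proved that, in a two-dimensional quantum
field theory with a mass gap, the flux of the energy-momentum tensor
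through any light ray is the total energy-momentum. This implies the
averaged null energy condition on a dense set of states. We give a short,
self-contained proof under the same hypotheses. Its one substantial step
shows that the energy-damped tensor tends weakly to zero along light rays,
by a comparison of positive and negative frequencies. Modular theory,
Borchers' theorem and the lightlike cluster theorem are not used.}

\section{Introduction}

The averaged null energy condition (ANEC) asks that
$$ \liminf_{r_\pm\to\infty}\int_{-r_-}^{r_+}
 \langle \Tmn(\gamma(s))\rangle\,k^\mu k^\nu\,ds\ \ge\ 0 $$
for every complete, affinely parametrized lightlike geodesic $\gamma$ with
tangent $k$. Quantum fields violate the pointwise energy conditions
\cite{EGJ}, and ANEC can take their place in singularity theorems and in
the exclusion of traversable wormholes \cite{Borde,FSW}. Reviews can be
found in \cite{KS,Fli}.

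The early results concerned free fields \cite{Klin,WalYu}. Verch
\cite[Thm.\ 2.5]{Ver} then treated general massive theories on
two-dimensional Minkowski spacetime. He showed that the integral of
$\Tmn k^\mu$ over a future-directed light ray equals $P_\nu$ between
smooth local excitations of the vacuum, so that ANEC follows from the
spectrum condition. Later arguments for ANEC in higher dimensions use
relative entropy \cite{FLPW} or the lightcone operator product expansion
\cite{HKT}. They are given at the level of rigour of theoretical physics
and start from other premises. The relation between null integrals of
$\Tmn$ and generators of null translations also enters \cite{HLM}, where
it is examined for the free field. We know of no proof of Verch's theorem
from his hypotheses other than the original one.

That proof depends on weak clustering of the lightlike translations. This
is obtained from the Tomita--Takesaki modular group of a wedge algebra,
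Borchers' commutation theorem \cite{Bor}, and an argument of Driessler. The
proof also needs two results adapted from \cite{BW}, on pointlike fields
and on approximation by wedge-localized operators in energy norms. Gauss'
law is applied to two triangles, and the boundary terms are removed by
combining the approximation with clustering.

In the present work all limits come from one statement, Proposition 2.3:
the energy-damped tensor tends weakly to zero along every light ray. Its
proof is short. A weak cluster point commutes with the observables of a
half-plane, and this half-plane is invariant under translation along the
ray. The commutation relation therefore equates a function of positive
frequency with one of negative frequency, and both must vanish. The
theorem follows by differentiating the charge on one side of the ray. We
prove every auxiliary statement. The tools are the spectral theorem, weak
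compactness of bounded sets of operators, and the uniqueness theorems for
holomorphic functions and for Fourier transforms of measures.

Several ideas are borrowed. From \cite{Ver} we keep the splitting into a
commutator and a vacuum term, the inversion of the null momentum by means
of the gap, and the use of conservation to reach segments of fixed length.
Lemma 2.1 is the Reeh--Schlieder argument \cite{ReS} in one variable.
Proposition 2.2 is known \cite{FH,BW}. Weak cluster points of translates
and the comparison of frequencies are classical devices; see \cite{Ara}
and, for lightlike translations, \cite{Dri}. Averaged lightlike limits of
bounded operators are recovered from their action on the vacuum in
\cite{Buc} and \cite[Lemma 2.1]{DT}. Our contribution is to apply these
devices directly to the energy-momentum tensor, which makes the cluster
theorem and the separate approximation step unnecessary.

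Section 2.1 lists the assumptions, Section 2.2 contains the three auxiliary
statements, and the theorem is proved in Section 2.3. Section 3 records
which hypotheses were used.

\section{ANEC on two-dimensional Minkowski spacetime}

\subsection{Assumptions}

{\it Notation.} We write $x\cdot y=x^0y^0-x^1y^1$ on $\bR^2$ and sum over
repeated indices. A double cone $\cO$ is a non-empty intersection of an
open forward and an open backward lightcone, and $\cO^\perp$ is its open
causal complement. In particular, for $L>0$,
$$ \cO_L:=\{|x^0|+|x^1|<L\}\,,\qquad \cO_L^\perp=\{|x^1|>|x^0|+L\}\,. $$
Scalar products are antilinear in the first entry.

A theory $\{\cH,\cA,U,\Om,\Tmn\}$ is subject to the following conditions.
They are those of \cite[Sec.\ 2.1]{Ver}, with the same numbering, except
that we need (x) only for double cones centred at the origin.
\begin{itemize}
\item[(i)] The von Neumann algebras $\cA(\cO)$ on the Hilbert space $\cH$
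 increase with the double cone $\cO$ and commute at spacelike separation.
\item[(ii)] $U(a)={\rm e}^{iP_\mu a^\mu}$ is a continuous unitary
 representation of $\bR^2$, and $B\mapsto B(a):=U(a)BU(a)^*$ maps
 $\cA(\cO)$ onto $\cA(\cO+a)$.
\item[(iii)] The $U$-invariant vectors are the multiples of a unit vector
 $\Om$.
\item[(iv)] For some $m>0$, every $p\ne0$ in the joint spectrum of
 $(P_0,P_1)$ satisfies $p_0>0$ and $p_0^2-p_1^2\ge m$.
\item[(v)] $\bigcup_\cO\cA(\cO)\Om$ is dense in $\cH$.
\item[(vi)] Let $\Ain$ be the $*$-algebra generated by the operators
 $\int h(a)B(a)\,d^2a$, where $h\in\Coin(\bR^2)$ and
 $B\in\bigcup_\cO\cA(\cO)$. Put $\Ain(\cO):=\Ain\cap\cA(\cO)$ and
 $\cD:=\Ain\Om$. The $\Tmn$, $\mu,\nu\in\{0,1\}$, are hermitian operator
 valued distributions on a $U$-invariant domain containing $\cD$.
\item[(vii)] $U(a)\Tmn(f)U(a)^*=\Tmn(f(\,\cdot\,-a))$ and
 $\langle\Om,\Tmn(f)\Om\rangle=0$.
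\end{itemize}
For $A,B\in\Ain$, commutators are understood as
$$ \langle A\Om,[\Tmn(f),B]\Om\rangle:=\langle A\Om,\Tmn(f)B\Om\rangle
 -\langle B^*A\Om,\Tmn(f)\Om\rangle\,. $$
\begin{itemize}
\item[(viii)] This expression vanishes if $B\in\Ain(\cO)$ and
 $f\in\Coin(\cO^\perp)$.
\item[(ix)] $\langle A\Om,[\Tmn(\partial^\mu f),B]\Om\rangle=0$ for all
 $f\in\Coin(\bR^2)$.
\item[(x)] Let $\chi(x)=\alpha(x^0)\beta(x^1)$ with non-negative
 $\alpha,\beta\in\Coin(\bR)$, where $\int\alpha=1$, $\alpha=0$ outside
 $(-\delta,\delta)$, and $\beta=1$ on $(-L-\delta,L+\delta)$. Then, for
 $B\in\Ain(\cO_L)$,
 $$ \langle A\Om,[T_{0\nu}(\chi),B]\Om\rangle
 =\langle A\Om,P_\nu B\Om\rangle\,. $$
\item[(xi)] There are $c,\ell>0$ such that, with $N:=(1+P_0)^\ell$,
 $$ \|N^{-1}\Tmn(f)N^{-1}\|\le c\,\|f\|_{L^1}\,,\qquad
 f\in\Coin(\bR^2)\,. $$
\end{itemize}

\subsection{Some implications}

The algebra $\Ain$ contains $1$, and each of its elements lies in some
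$\cA(\cO)$. It is stable under translations and under their derivatives,
because on a generator these act on $h$. Hence $\cD$ is invariant under
$U(a)$ and $P_\mu$, and lies in the domain of every power of $P_0$. Letting
$h$ approach the delta function, we see from (v) that $\cD$ is dense.

In this subsection $k=(1,\epsilon)$, where $\epsilon$ is $1$ or $-1$. Then
$U(sk)={\rm e}^{isP_k}$ with $P_k:=P_0+\epsilon P_1$. At non-zero points of
the spectrum,
$m\le(p_0-\epsilon p_1)(p_0+\epsilon p_1)\le 2p_0(p_0+\epsilon p_1)$.
Together with (iii) this gives
\begin{equation}\label{gap}
 P_k\ge0\,,\qquad \ker P_k=\mathbb{C}\,\Om\,,\qquad
 P_k^{-1}\le \tfrac{2}{m}P_0\ \ \mbox{on } \Om^\perp\,.
\end{equation}
Let $\cM_\pm$ be the union of the $\Ain(\cO)$ over all double cones whose
closure lies in the half-plane $\{y:\pm k\cdot y>0\}$. Each of the two sets
is stable under adjoints and, since $k\cdot k=0$, under translations along
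$k$.

\begin{Lemma}\label{total}
Each of the sets $N\cM_\pm\Om$ is total in $\cH$. In particular, $N\cD$ is
dense.
\end{Lemma}

\begin{proof}
Let $\eta\perp N\cM_\pm\Om$ and $B\in\Ain$. The time translate $B((t,0))$
lies in $\cM_\pm$ for large $\pm t$, so
$t\mapsto\langle\eta,{\rm e}^{itP_0}NB\Om\rangle$ vanishes on a half-line.
This function extends continuously to a holomorphic function on the upper
half-plane, and therefore vanishes identically. The closed span of the
vectors ${\rm e}^{itP_0}NB\Om$ is invariant under the bounded function
$N^{-1}$ of $P_0$, so it contains $B\Om$. Thus $\eta\perp\cD$, and $\eta=0$.
\end{proof}

\begin{Prop}\label{point}
For $\psi,\psi'\in\cD$, the distribution
$f\mapsto\langle\psi,\Tmn(f)\psi'\rangle$ is a smooth function, denoted by
$\langle\psi,\Tmn[x]\psi'\rangle$. There are operators
$\Kmn(x)=U(x)\Kmn(0)U(x)^*$, of norm at most $c$, such that
\begin{equation}\label{K}
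 \langle\psi,\Tmn[x]\psi'\rangle=\langle N\psi,\Kmn(x)N\psi'\rangle\,.
\end{equation}
\end{Prop}

\begin{proof}
Call the distribution $t_{\psi,\psi'}$. By (xi) it is an $L^\infty$
function bounded by $c\|N\psi\|\,\|N\psi'\|$. By (vii),
$t_{\psi,\psi'}(\,\cdot\,+a)=t_{U(-a)\psi,U(-a)\psi'}$. The orbits of
vectors in $\cD$ are differentiable in the norm $\|N\cdot\|$, so
$\partial_\lambda t_{\psi,\psi'}
=i\,t_{P_\lambda\psi,\psi'}-i\,t_{\psi,P_\lambda\psi'}$. By iteration all
derivatives are in $L^\infty$, and $t_{\psi,\psi'}$ is smooth. Its value at
$x$ is a bounded sesquilinear form in $N\psi,N\psi'\in N\cD$. This defines
$\Kmn(x)$, and covariance follows from (vii).
\end{proof}

Since $N\Om=\Om$, condition (vii) gives $\Kmn(x)\Om\perp\Om$, and (viii)
becomes
\begin{equation}\label{loc}
 \langle NA\Om,\Kmn(x)NB\Om\rangle=\langle NB^*A\Om,\Kmn(x)\Om\rangle
\end{equation}
for $A\in\Ain$, $B\in\Ain(\cO)$ and $x\in\cO^\perp$.

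\begin{Prop}\label{decay}
For each $a\in\bR^2$, $\Kmn(sk+a)\to0$ in the weak operator topology as
$s\to\pm\infty$.
\end{Prop}

\begin{proof}
By covariance we may take $a=0$. Fix the sign. By weak compactness it is
enough to show that every weak cluster point $X$ of $\Kmn(sk)$, as
$s\to\pm\infty$, is zero. Note that $X\Om\perp\Om$.

If $\pm k\cdot y>0$ on the closure of $\cO$, then
$(sk-y)\cdot(sk-y)=y\cdot y-2s\,k\cdot y$ is negative on that closure for
all large $\pm s$, so that $sk\in\cO^\perp$. Hence \eqref{loc} yields
\begin{equation}\label{X}
 \langle NA\Om,XNB\Om\rangle=\langle NB^*A\Om,X\Om\rangle\,,\qquad
 A\in\Ain\,,\ B\in\cM_\pm\,.
\end{equation}
Put $A=1$ and replace $B$ by $B(uk)\in\cM_\pm$. This gives
$$ \langle X^*\Om,{\rm e}^{iuP_k}NB\Om\rangle
 =\langle NB^*\Om,{\rm e}^{-iuP_k}X\Om\rangle\,,\qquad u\in\bR\,. $$
Both sides have the form $\int{\rm e}^{iup}\,d\sigma(p)$ with a finite
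complex measure $\sigma$. On the left, the measure is carried by
$[0,\infty)$. On the right it is carried by $(-\infty,0)$, because
$X\Om\perp\ker P_k$. The two measures are equal, so both are zero.

At $u=0$ we obtain $X\Om\perp N\cM_\pm\Om$, and $X\Om=0$ by Lemma
\ref{total}. The right side of \eqref{X} now vanishes for all $A$ and $B$,
and Lemma \ref{total} gives $X=0$.
\end{proof}

\subsection{Main result}

\begin{Thm}[Verch]\label{main}
Assume {\rm (i)--(xi)}. For every lightlike $k\ne0$, every $a\in\bR^2$ and
all $A,B\in\Ain$,
$$ \lim_{r_\pm\to\infty}\int_{-r_-}^{r_+}
 \langle A\Om,\Tmn[sk+a]B\Om\rangle\,k^\mu\,ds
 ={\rm sgn}(k^0)\,\langle A\Om,P_\nu B\Om\rangle\,, $$
where $r_+$ and $r_-$ tend to infinity independently.
\end{Thm}

The sign is not displayed in \cite{Ver}, where the proof is given for
future-directed $k$. It is needed for past-directed $k$, since the left
side is odd in $k$.

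\begin{Cor}
ANEC holds for all $\psi$ in the dense, translation-invariant set $\cD$. By
the theorem and {\rm (iv)},
$$ \lim_{r_\pm\to\infty}\int_{-r_-}^{r_+}
 \langle\psi,\Tmn[sk+a]\psi\rangle\,k^\mu k^\nu\,ds
 =\langle\psi,|k^\nu P_\nu|\,\psi\rangle\ge0\,. $$
\end{Cor}

\begin{proof}[Proof of Theorem \ref{main}]
Translating $A$ and $B$ and rescaling $s$, we may assume $a=0$ and
$k=(1,\epsilon)$. Fix $\nu$ and write
\begin{equation}\label{split}
 \langle A\Om,\Tmn[x]B\Om\rangle
 =\langle NB^*A\Om,\Kmn(x)\Om\rangle+\tmn(x)\,,
\end{equation}
so that $\tmn(x)=\langle A\Om,[\Tmn[x],B]\Om\rangle$. We find a primitive
of each term along the ray.

\medskip\noindent
{\it 1) The vacuum term.} The vector $NB^*A\Om$ lies in the domain of
$P_0$. By \eqref{gap}, its component orthogonal to $\Om$ is $P_k\varphi$
for some $\varphi$. Since $\Kmn(sk)\Om={\rm e}^{isP_k}\Kmn(0)\Om$ is
orthogonal to $\Om$,
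$$ \langle NB^*A\Om,\Kmn(sk)\Om\rangle
 =-i\,\frac{d}{ds}\langle\varphi,\Kmn(sk)\Om\rangle\,. $$
By Proposition \ref{decay}, the integral of this over $[-r_-,r_+]$ tends
to $0$.

\medskip\noindent
{\it 2) The commutator term.} Choose $L$ with $B\in\Ain(\cO_L)$, and put
$$ \rho(t,z):=\tau_{0\nu}(t,\epsilon z)\,,\qquad
 j(t,z):=\epsilon\,\tau_{1\nu}(t,\epsilon z)\,. $$
These smooth functions vanish for $|z|\ge|t|+L$ by (viii), and
$\partial_t\rho=\partial_zj$ by (ix). Hence $Q:=\int\rho(t,z)\,dz$ does not
depend on $t$. For $\chi$ as in (x) we have
$\chi\,\tau_{0\nu}=\alpha(x^0)\,\tau_{0\nu}$, and therefore
$Q=\langle A\Om,P_\nu B\Om\rangle$.

The charge on one side of the ray, $q(s):=\int_s^\infty\rho(s,z)\,dz$,
satisfies
$$ q'(s)=-\rho(s,s)-j(s,s)=-k^\mu\tmn(sk)\,. $$
By the support property of $\rho$,
$$ q(s)=\int_0^L\rho(s,s+\lambda)\,d\lambda\quad(s>0)\,,\qquad
 q(s)=Q-\int_{-L}^0\rho(s,s+\lambda)\,d\lambda\quad(s<0)\,. $$
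By \eqref{K} and \eqref{split}, $\rho(s,s+\lambda)$ is a difference of two
matrix elements of $K_{0\nu}(sk+(0,\epsilon\lambda))$ between fixed
vectors. It is thus uniformly bounded, and by Proposition \ref{decay} it
tends to $0$ as $s\to\pm\infty$ for each $\lambda$. Dominated convergence
gives
$$ \int_{-r_-}^{r_+}k^\mu\tmn(sk)\,ds=q(-r_-)-q(r_+)\ \longrightarrow\ Q\,. $$
Adding the two contributions proves the theorem.
\end{proof}

\section{Concluding remarks}

The proof never uses the mutual commutativity of the observables in (i).
The only locality it needs is that of $\Tmn$ relative to them, condition
(viii). In the modular approach, by contrast, mutual commutativity is what
makes $\Om$ separating for the wedge algebra.

The mass gap enters only through \eqref{gap}. Proposition \ref{decay} needs
just the fact that $P_k$ has no kernel besides the vacuum, and the bound on
$P_k^{-1}$ serves only in step 1. The index $\nu$ plays no role, so the
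same argument identifies the flux through a light ray with the total charge
for any current having the properties (vi)--(ix) and (xi).

The argument remains two-dimensional. In higher dimensions the boundary of
a half-space sweeps out a null hyperplane, so step 2 would give no
information on a single light ray.

\end{document}
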